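\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the Dinh--Oguiso theorem]{A short proof of the Dinh--Oguiso theorem on automorphism groups and real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
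Dinh and Oguiso found, in every dimension $d\ge 2$, a smooth complex projective variety of Kodaira dimension $d-2$ with a discrete, non-finitely generated automorphism group and with infinitely many real forms. We give a short proof of their theorem, based on three explicit involutions of a Kummer surface. It uses neither the Torelli theorem nor the theory of elliptic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Varieties and their automorphisms are taken over $\C$ unless we say otherwise. Our purpose is to give a simple proof of the following result of Dinh and Oguiso \cite[Th.1.1]{DO19}.

\begin{theorem}\label{main}
Let $d\ge 2$ be an integer. Then some smooth projective variety $V$, with $\dim V=d$ and Kodaira dimension $d-2$, has the following three properties:
\begin{enumerate}
\item $\Aut(V)$ is discrete, that is, $\Aut^0(V)=\{\id_V\}$;
\item $\Aut(V)$ has no finite set of generators;
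\item the real forms of $V$ fall into infinitely many isomorphism classes over $\R$.
\end{enumerate}
\end{theorem}

The first variety satisfying (1)--(3) was a sixfold constructed by Lesieutre \cite{Le18}. After \cite{DO19}, Dinh, Oguiso and Yu showed that one blow-up of a K3 surface is enough \cite[Th.1.2]{DOY23}. Their surface needs fewer blow-ups than ours, but their proof relies on the main lemmas of \cite{DO19}. See \cite{DGLOWY} for blow-ups of Enriques surfaces, \cite{DOY23,DOYZ26} for rational surfaces and \cite{Og20} for odd characteristic.

A {\it real form} of a projective variety $V$ is a variety over $\R$ whose complexification is isomorphic to $V$. A {\it real structure} on $V$ is an anti-holomorphic involution. By Galois descent, isomorphism classes of real forms correspond bijectively to real structures up to conjugation by $\Aut(V)$, see \cite[Chap.III, \S1.3]{Se02} or \cite[\S2.1]{DGLOWY}.

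We keep the general plan of \cite{Le18,DO19}. Two automorphisms $\iota$ and $f$ of a surface fix a point $P$ and act by affine maps on a rational curve through $P$. The first is an involution, and its conjugates $f^{-n}\iota f^n$ account for both (2) and (3). From \cite{DO19} we also take the use of a product Kummer surface and of its canonical representation, the two-step blow-up over $P$, the comparison of differentials to separate conjugacy classes, and the passage to higher dimensions. The simplification comes from three changes.

The main one is the choice of $\iota$ and $P$. In \cite{DO19}, $\iota$ is the inversion of an elliptic fibration, and its centralizer is shown to be finite by finding a fixed curve of genus $4$. This needs the classification of fibrations in \cite{Og89} and a study of every singular fiber. We observe that it suffices to put $P$ on a fixed curve of positive genus. We can then use an involution coming from the abelian surface, with a fixed elliptic curve that is visible in its formula.

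Secondly, the earlier proofs show that every automorphism fixing $P$ preserves the rational curve. For K3 surfaces this rests on the centrality of a certain involution, proved by the Torelli theorem in \cite{DO19} and by a covering argument in \cite{Og20}. We need no such statement, because one Taylor coefficient at $P$ detects non-finite generation. Taylor coefficients along a curve are used in a similar way in \cite[\S3]{DOYZ26}.

Thirdly, $f$ is obtained by exchanging the roots of a quadratic equation. This is Lesieutre's involution of a pencil of plane cubics \cite[proof of Th.3]{Le18}, applied to Inose's pencil, see \cite{KS08}. It replaces the configuration of $24$ curves and Kodaira's description of translations on singular fibers.

Section \ref{sect2} lists what we need from $\iota$ and $f$, constructs $V$ and proves (1) and (2). Section \ref{sect3} gives the formulas for $\iota$ and $f$. Section \ref{sect4} proves (3) by comparing real structures directly. The general results on automorphisms of K3 surfaces that we use are the three classical facts in Proposition \ref{facts}.

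\section{General construction from an admissible quadruple}\label{sect2}

For a point $P$ of a surface $S$, let $\Aut(S,P)$ be its stabilizer in $\Aut(S)$. We write $dh_P$ for the differential at $P$ of $h\in\Aut(S,P)$, and $\NS(S)_\Q$ for $\NS(S)\otimes\Q$.

\begin{proposition}\label{facts}
Let $S$ be a projective K3 surface and $P\in S$.
\begin{enumerate}
\item Every birational self-map of $S$ is an automorphism.
\item Only finitely many automorphisms act trivially on $\NS(S)_\Q$. In particular, $\Aut(S)$ is countable.
\item The function $h\mapsto\det dh_P$ takes finitely many values on $\Aut(S,P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) holds for all minimal non-ruled surfaces \cite[Th.V.19]{Be96}. Assertion (2) follows from the finiteness of the automorphism group of a polarized K3 surface \cite[Chap.5, \S3]{Hu16}. Finally, $\Aut(S)$ acts on the line $H^0(S,\Omega^2_S)$ through a finite group \cite[Th.14.10]{Ue75}. A generator of this line does not vanish at $P$, so $h\in\Aut(S,P)$ multiplies it by $\det dh_P$. This gives (3).
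\end{proof}

When a variety is defined over $\R$, we denote its complex conjugation by $c$. Holomorphic and anti-holomorphic automorphisms act on divisor classes by taking images of divisors.

\begin{definition}\label{adm}
Let $S$ be a projective K3 surface defined over $\R$, let $P$ be a real point, and let $\iota,f\in\Aut(S,P)$ commute with $c$. We call $(S,P,\iota,f)$ {\it admissible} if
\begin{enumerate}
\item $c$ acts trivially on $\NS(S)_\Q$;
\item $\iota$ is an involution which fixes pointwise an irreducible non-rational curve $\Sigma$ through $P$; and
\item in some local coordinates $(s,z)$, centred at $P$ and defined over $\R$, the matrix $df_P$ is diagonal, $d\iota_P=\diag(-1,1)$, and
$$\iota(s,0)=(-s,0),\qquad f(s,0)=\Big(\frac{s}{s-4},\,0\Big).$$
\end{enumerate}
\end{definition}

Fix an admissible quadruple for the rest of this section, and put
$$\iota_n:=f^{-n}\iota f^n\quad(n\ge0),\qquad G:=\{h\in\Aut(S,P)\mid dh_P=\id\}.$$
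Diagonal matrices commute, so
\begin{equation}\label{diota}
d(\iota_n)_P=\diag(-1,1)\quad\text{for all } n.
\end{equation}

\begin{lemma}\label{nonfg}
The group $G$ is not finitely generated.
\end{lemma}

\begin{proof}
For $h\in G$, let $\chi(h)$ be the coefficient of $s^2$ in the Taylor series of $s\circ h$ at $P$. When two maps tangent to the identity are composed, their quadratic terms add. So $\chi:G\to(\C,+)$ is a homomorphism.

On the axis $z=0$, use the variable $\xi=1/s$. Then $\iota$ is $\xi\mapsto-\xi$ and $f$ is $\xi\mapsto 1-4\xi$. Hence $f^n$ is $\xi\mapsto\frac15+(-4)^n(\xi-\frac15)$, and $\iota_n$ is
$$\xi\mapsto a_n-\xi,\qquad\text{where } a_n:=\tfrac25\big(1-(-4)^{-n}\big).$$
By \eqref{diota}, $\iota_n\iota$ lies in $G$. It acts on the axis by $\xi\mapsto\xi+a_n$, that is, by
$$s\mapsto\frac{s}{1+a_ns}=s-a_ns^2+\cdots.$$
Thus $\chi(\iota_n\iota)=-a_n$. These rational numbers have unbounded denominators, so $\chi(G)\cap\Q$ is not finitely generated. Subgroups of finitely generated abelian groups are finitely generated. Hence neither $\chi(G)$ nor $G$ is finitely generated.
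\end{proof}

\begin{definition}\label{defX}
Let $\Lambda$ be the set of the three tangent lines $dz=0$, $dz=ds$, $dz=-ds$ at $P$. Let $S_1$ be the blow-up of $S$ at $P$, and view $\Lambda$ as three points of its exceptional curve. We denote by $X$ the blow-up of $S_1$ at $\Lambda$. It is defined over $\R$.
\end{definition}

By Proposition \ref{facts}(1), $\Aut(X)$ is naturally a subgroup of $\Aut(S)$.

\begin{lemma}\label{autX}
We have $\Aut(X)=\{h\in\Aut(S,P)\mid dh_P(\Lambda)=\Lambda\}$, and $h\mapsto dh_P$ takes finitely many values on this group. In particular, $\Aut(X)$ contains every $\iota_n$, and it contains $G$ with finite index.
\end{lemma}

\begin{proof}
Let $h\in\Aut(S)$ lift to $X$. It fixes $P$, the only point over which $X\to S$ has an infinite fiber, so it lifts to $S_1$. The same argument for $X\to S_1$ shows that it preserves $\Lambda$. Conversely, an automorphism preserving the centres of the blow-ups lifts to $X$.

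An invertible linear map of a plane which permutes three given lines is determined, up to a scalar, by the permutation. By Proposition \ref{facts}(3), there are finitely many possibilities for the scalar. The last sentence follows from \eqref{diota} and the definition of $G$.
\end{proof}

\begin{theorem}\label{group}
Let $d\ge2$ and let $\Gamma$ be a smooth projective curve of genus $2$ defined over $\R$. Put $M:=\Gamma^{d-2}$, which is a point if $d=2$, and $V:=X\times M$. Then
\begin{equation}\label{product}
\Aut(V)=\Aut(X)\times\Aut(M),
\end{equation}
and this group is discrete and not finitely generated.
\end{theorem}

\begin{proof}
Like $S$, the surface $X$ has no non-zero holomorphic $1$-form, so every morphism $X\to\Gamma$ is constant. An automorphism of $V$ therefore has the form $(a,b)\mapsto(h_b(a),k(b))$. Its inverse has the same form, so $k\in\Aut(M)$ and $h_b\in\Aut(X)$. The Zariski closed sets $\{b\mid h_b=h\}$, with $h$ in the countable group $\Aut(X)$, cover $M$. Hence one of them equals $M$. This proves \eqref{product}.

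The group $\Aut(M)$ is finite because $M$ is of general type, see \cite[\S14]{Ue75}. So $\Aut(V)$ is countable, hence discrete. By Lemma \ref{autX}, it contains $G$ with finite index. A finite-index subgroup of a finitely generated group is finitely generated (Schreier's lemma), so Lemma \ref{nonfg} finishes the proof.
\end{proof}

\section{Existence of an admissible quadruple}\label{sect3}

Consider the elliptic curves
$$E:\ u^2=p(x):=x(x-1)(x-4),\qquad F:\ v^2=q(y):=y(y-1)(y-\lambda),$$
with origins at infinity. We choose $\lambda\in\R\setminus\{0,1\}$ so that $E$ and $F$ are not isogenous; this excludes only countably many values. Let $W$ be the blow-up of $E\times F$ at its sixteen $2$-torsion points, all of which are real. The Kummer surface $S:=W/\langle-1\rangle$ is a projective K3 surface defined over $\R$.

The involution $-1$ changes the signs of $u$ and $v$. Setting $z:=v/u$, we see that
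\begin{equation}\label{model}
U:=\big\{(x,y,z)\in\C^3 \mid q(y)=z^2p(x),\ p(x)\ne0\big\}
\end{equation}
is an open subset of $S$. Put
$$C:=\{y=z=0\}\subset U,\qquad P:=(2,0,0)\in C.$$
Since $q'(0)\ne0$, the functions $x,z$ are local coordinates along $C$.

We have $p(4/x)=16\,p(x)/x^4$. By Proposition \ref{facts}(1), the formulas
$$\iota(x,y,z):=\Big(\frac4x,\ y,\ \frac{x^2z}{4}\Big),\qquad \theta(x,y,z):=(x,y,-z)$$
therefore define two commuting involutions of $S$. Both fix $P$ and commute with $c$.

\begin{theorem}\label{exists}
There is an automorphism $f$ of $S$ for which $(S,P,\iota,f)$ is admissible.
\end{theorem}

We say that $h\in\Aut(S)$ {\it realizes} a M\"obius transformation $\varphi$ if $h$ commutes with $c$ and $\theta$, and $h(x,0,0)=(\varphi(x),0,0)$ for all but finitely many $x$. This notion is compatible with composition. For instance, $\iota$ realizes $x\mapsto 4/x$.

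\begin{lemma}\label{vieta}
For each $e\in\{0,1,4\}$, some involution $\rho_e$ of $S$ realizes $x\mapsto 5-e-x$.
\end{lemma}

\begin{proof}
For fixed $z$, the equation in \eqref{model} defines a plane cubic through $(e,0)$. A line through this point meets the cubic in two further points, which we are going to exchange.

Let $e',e''$ be the other roots of $p$, so that $e'+e''=5-e$, and set
$$t:=\frac{(x-e')(x-e'')}{(y-1)(y-\lambda)}.$$
The equation of $U$ becomes $y=z^2t(x-e)$. So the function field of $S$ is $\C(x,z,t)$. Substituting this value of $y$ in the definition of $t$ gives
$$(x-e')(x-e'')=t\,\big(z^2t(x-e)-1\big)\big(z^2t(x-e)-\lambda\big).$$
This is an equation $Ax^2-Bx+D=0$ with $A,B,D\in\R[z^2,t]$, where
$$A=1-z^4t^3,\qquad B=5-e-(1+\lambda)z^2t^2-2ez^4t^3.$$
The function $t$ is regular along $C$, so $A=1$ and $B=5-e$ on $C$. In particular, $A$ is not identically zero.

As $S$ is not rational, $x\notin\C(z,t)$. Hence the extension $\C(x,z,t)/\C(z,t)$ is quadratic. Its Galois involution is the birational map
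$$\rho_e(x,y,z)=\big(x',\ z^2t(x'-e),\ z\big),\qquad x':=B/A-x,$$
which is an automorphism by Proposition \ref{facts}(1). The formula has real coefficients and its first two entries are even in $z$, so $\rho_e$ commutes with $c$ and $\theta$. On $C$ it reduces to $(x,0,0)\mapsto(5-e-x,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
The automorphism $\tau:=\rho_0\rho_1$ realizes $x\mapsto x+1$. Hence
$$f:=\tau\iota\tau^2\quad\text{realizes}\quad \varphi(x)=1+\frac{4}{x+2}.$$
Since $\varphi(2)=2$, continuity gives $f(x,0,0)=(\varphi(x),0,0)$ for all $x$ near $2$. In particular, $f(P)=P$. We now check the three conditions of Definition \ref{adm}.

(1) We have $\NS(E\times F)\simeq\Z^2\oplus\Hom(E,F)$, where $\Z^2$ is generated by $E\times\{0\}$ and $\{0\}\times F$. Here $\Hom(E,F)=0$. So $\NS(W)_\Q$ is spanned by the pull-backs of these two curves and by the sixteen exceptional curves, each of which is $c$-invariant. The pull-back $\NS(S)_\Q\to\NS(W)_\Q$ is injective and commutes with $c$. Hence $c$ acts trivially on $\NS(S)_\Q$.

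(2) By its formula, $\iota$ fixes every point of $U\cap\{x=2\}$. This is the curve $q(y)=-4z^2$, which has genus one and contains $P$. We take its closure for $\Sigma$.

(3) Put $s:=(x-2)/(x+2)$. Then $(s,z)$ are local coordinates centred at $P$ and defined over $\R$. The maps $x\mapsto4/x$ and $\varphi$ become $s\mapsto-s$ and $s\mapsto s/(s-4)$. The formula for $\iota$ gives $d\iota_P=\diag(-1,1)$. Finally, $df_P$ is diagonal because it commutes with $d\theta_P=\diag(1,-1)$.
\end{proof}

\section{Infinitely many real forms}\label{sect4}

Let $(S,P,\iota,f)$ be admissible, and keep the notation of Section \ref{sect2}. Since $\iota$ and $f$ commute with $c$, the maps
$$\sigma:=\iota c\qquad\text{and}\qquad\sigma_n:=f^{-n}\sigma f^n=\iota_nc\quad(n\ge0)$$
are real structures on $S$. Both $\iota_n$ and $c$ lift to $X$, so each $\sigma_n$ is also a real structure on $X$.

\begin{lemma}\label{central}
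The map $g\mapsto dg_P$ takes finitely many values on the group
$$Z:=\{g\in\Aut(S,P)\mid g\sigma=\sigma g\}.$$
\end{lemma}

\begin{proof}
By Definition \ref{adm}(1), $\iota$ and $\sigma$ act in the same way on $\NS(S)_\Q$. For $g\in Z$, the automorphism $g\iota g^{-1}$ thus acts there as $g\sigma g^{-1}=\sigma$ does, hence as $\iota$ does. By Proposition \ref{facts}(2), $\iota$ has finitely many conjugates under $Z$. So the subgroup
$$Z_0:=\{g\in Z\mid g\iota=\iota g\}$$
has finite index in $Z$, and it suffices to consider $g\in Z_0$.

The fixed locus of an involution of a complex manifold is smooth. Hence $\Sigma$ is smooth and is the only component through $P$ of the fixed locus of $\iota$. It follows that $g(\Sigma)=\Sigma$. Since $dg_P$ commutes with $d\iota_P=\diag(-1,1)$, we have $dg_P=\diag(\alpha,\beta)$, where $\beta$ is the derivative of $g|_\Sigma$ at $P$.

A smooth projective curve of positive genus has only finitely many automorphisms fixing a given point. So $\beta$ takes finitely many values. The same holds for $\alpha\beta$ by Proposition \ref{facts}(3), and hence for $\alpha$.
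\end{proof}

\begin{lemma}\label{classes}
The real structures $\sigma_n$ on $X$ lie in infinitely many classes under conjugation by $\Aut(X)$.
\end{lemma}

\begin{proof}
Fix $m$, and suppose that $\sigma_n=h^{-1}\sigma_mh$ with $h\in\Aut(X)$. Then $g:=f^mhf^{-n}$ fixes $P$ and commutes with $\sigma$. So $g\in Z$ and
$$(df_P)^n=(dg_P)^{-1}\,(df_P)^m\,dh_P.$$
By Lemmas \ref{autX} and \ref{central}, the right-hand side lies in a finite set depending only on $m$. The powers of $df_P$ are distinct, because $df_P$ has the eigenvalue $-1/4$. Thus $\sigma_n$ is conjugate to $\sigma_m$ for only finitely many $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Take the admissible quadruple of Theorem \ref{exists}, and let $V=X\times M$ be as in Theorem \ref{group}. This smooth projective variety has dimension $d$ and Kodaira dimension $\kappa(X)+\kappa(M)=d-2$. Properties (1) and (2) were proved in Theorem \ref{group}.

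The maps $\sigma_n\times c$ are real structures on $V$. If $\sigma_n\times c$ and $\sigma_m\times c$ are conjugate under $\Aut(V)$, then $\sigma_n$ and $\sigma_m$ are conjugate under $\Aut(X)$, by \eqref{product}. Property (3) now follows from Lemma \ref{classes}.
\end{proof}

\begin{remark}
One may take $\lambda=-1$. In that case $F$ has complex multiplication, while $E$ does not, since $j(E)=35152/9$ is not an algebraic integer. So $E$ and $F$ are not isogenous. The surface $X$ is then defined over $\Q$ and is birational to
$$y^3-y=z^2\,x(x-1)(x-4).$$
\end{remark}

\end{document}
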